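\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pl}[1]{\mathcal{P}_{#1}}
\newcommand{\Mem}{\mathcal{M}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\Dpa}{\mathcal{D}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Wexp}{W_{\mathsf{exp}}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\wait}{\mathsf{wait}}

\title{Characterizing Omega-Regularity through Finite-Memory Determinacy of Games on Finitely Branching Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouyer, Randour and Vandenhove proved that a winning condition is $\omega$-regular if and only if both players can play optimally with a finite memory in all infinite game graphs. Their proof needs infinite branching, and a memory that observes nothing but colors. We lift both restrictions at once. Over finitely many colors, a condition is $\omega$-regular if and only if it has finitely many residuals and, in every finitely branching graph, the winner has a finite memory that may observe colors and states. We also determine how the class of graphs trades off against the kind of memory. For memories that observe only colors, graphs of degree two suffice, even with a single player. In countable graphs, it suffices that each state be visited with finitely many memory states. These results are sharp: we give a prefix-independent condition on two colors that is not $\omega$-regular, although four memory states observing edges suffice for both players in all finitely branching graphs. Even so, every such condition agrees with an $\omega$-regular language on ultimately periodic words.
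\end{abstract}

\section{Introduction}

\paragraph{Games on graphs and strategy complexity.}
Two players, $\pl1$ and $\pl2$, move a token forever along the colored edges of a graph called an \emph{arena}. Player $\pl1$ wins if the resulting sequence of colors belongs to a given \emph{winning condition} $W$. In reactive synthesis a winning strategy stands for a controller, so one asks for which conditions the winner can always manage with a finite memory.

\paragraph{$\omega$-regular languages.}
If $W$ is $\omega$-regular, then a deterministic parity automaton for $W$ is a sufficient memory for both players in every arena~\cite{Mos84,Zie98}. Bouyer, Randour and Vandenhove~\cite{BRV23}, extending a theorem of Colcombet and Niwi\'nski~\cite{CN06}, proved a converse: if a finite \emph{chromatic} memory, that is, one updated from colors alone, suffices for both players in all arenas, then $W$ is $\omega$-regular.

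Their argument offers a player infinitely many cycles on a single state, and uses that a chromatic memory cannot tell these cycles apart. They point out that the theorem fails for finitely branching arenas, because of a condition with infinitely many colors. Discounted-sum conditions are a second obstacle, with finitely many colors but infinitely many \emph{residuals} (sets of winning continuations of a finite word).

\paragraph{Contributions.}
We show that these are the only two obstacles, even for memories that are not chromatic. Over finitely many colors, \emph{$W$ is $\omega$-regular if and only if it has finitely many residuals and is determined with finite state-observing memory in finitely branching arenas}. Here a \emph{state-observing} memory is the usual finite-state machine that reads the play, one color and one state at a time. The requirement on residuals is void for prefix-independent conditions.

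This is one entry of a complete classification, shown in Table~\ref{tab}. A \emph{general} memory reads edges, and a \emph{locally finite} one may be infinite but takes finitely many values at each state. The three bold entries (Theorem~\ref{thm:char}) imply all the positive ones. A single counterexample (Theorem~\ref{thm:limits}) gives all the negative ones. We also prove a one-to-two-player lift from arenas of degree two (Theorem~\ref{thm:lift}).

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
Arenas & chromatic & state-observing & general & locally finite\\ \hline
degree two & \textbf{yes} & no & no & no\\
finitely branching & yes & \textbf{yes} & no & no\\
countable & yes~\cite{BRV23} & yes & yes & \textbf{yes}
\end{tabular}
\caption{Does determinacy with the given memory in the given arenas imply $\omega$-regularity? There are finitely many colors, and the first two rows assume finitely many residuals.}
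\label{tab}
\end{table}

The main device replaces an infinite choice by a walk along an infinite path, which the choosing player must leave because staying on it forever is losing. The difficulty is that this walk inserts colors into the play, and these may change the winner.

\paragraph{Related works.}
Since~\cite{BRV23}, Berthon and Le Roux~\cite{BL26} have characterized memoryless determinacy in state-colored arenas, for prefix-independent conditions over finitely many colors. Casares and Ohlmann have characterized the memory of one player through universal graphs~\cite{CO25a}, where they also introduce locally finite memory, and through automata for Boolean combinations of $\mathbf{\Sigma}^0_2$ conditions~\cite{CO25b}. General and chromatic memory were separated in~\cite{Cas22,Koz22}; the latter paper also raises the question of non-regular conditions with finite general memory for both players in infinite arenas.

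We borrow several ideas. The game in Lemma~\ref{lem:dom} is a variant of Banach--Mazur games~\cite{Gra08}, and its one-player case uses the double factorization of~\cite{CN06}. Our tangles are modeled on the memory lower bound for Muller conditions~\cite{DJW97}. The components of Section~\ref{sec:periodic} are close to Zielonka trees~\cite{Zie98}, to the natural colors of Ehlers and Schewe~\cite{ES22}, and above all to the layered automata of Casares, L\"oding and Walukiewicz~\cite{CLW26}. Those constructions start from an $\omega$-regular language, whereas we have to prove that ours is finite. The arena of Lemma~\ref{lem:state} is inspired by the structuration technique of~\cite{Ohl23,CO25a}. Measuring time by counting changes of zone, as in Section~\ref{sec:counter}, is in the spirit of~\cite{KPV09,CF13}.

\paragraph{Structure.}
Section~\ref{sec:prelim} contains definitions and Section~\ref{sec:main} states the results. Sections~\ref{sec:props} to~\ref{sec:local} prove the characterization. Section~\ref{sec:counter} treats the counterexample.

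\section{Preliminaries}\label{sec:prelim}

The set $C$ of \emph{colors} is finite and non-empty, unless stated otherwise.

\paragraph{Arenas.}
An \emph{arena} has a set of states $S=S_1\uplus S_2$ and a set of edges $E\subseteq S\times C\times S$, with at least one edge leaving each state. Player $\pl\iota$ chooses the next edge in the states of $S_\iota$, and we put $\bar\iota=3-\iota$. Given a condition $W\subseteq C^\omega$, an infinite word is \emph{won by $\pl1$} if it is in $W$ and \emph{won by $\pl2$} otherwise. A strategy is \emph{winning} from a state if the colors of every play from that state consistent with it form a word won by its owner.

An arena is \emph{finitely branching} if every state has finitely many outgoing edges. It has \emph{degree $d$} if every state has at most $d$ outgoing and at most $d$ incoming edges. It is a \emph{one-player arena} if one player owns all states. We describe arenas by paths labeled with words; the inner states of such paths are fresh.

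\paragraph{Memory.}
A \emph{memory structure} consists of a set $M$, an initial element, and an update function $\alpha\colon M\times E\to M$. A strategy is \emph{based on} it if its moves depend only on the current \emph{configuration} $(s,m)\in S\times M$. Given a strategy and an initial state, a configuration is \emph{reachable} if it occurs along a consistent play. From the least to the most restrictive, the memory is
\begin{itemize}
\item \emph{locally finite} if, for each $s$, finitely many configurations $(s,m)$ are reachable;
\item \emph{general} if $M$ is finite;
\item \emph{state-observing} if $M$ is finite and $\alpha(m,(s,c,s'))$ depends only on $(m,c,s')$;
\item \emph{chromatic} if $M$ is finite and $\alpha(m,(s,c,s'))$ depends only on $(m,c)$.
\end{itemize}
A chromatic memory is given by a \emph{skeleton}: a finite, complete, deterministic automaton over $C$, without acceptance condition, whose states are all reachable. The product of skeletons is written $\otimes$.

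\paragraph{Determinacy.}
A condition is \emph{determined} with a kind of memory in a class of arenas if, from every state of every arena in the class, one of the players has a winning strategy with memory of that kind. A player who has a winning strategy then has one of that kind. The memory may depend on the arena and on the initial state, so this asks less than the notion of~\cite{BRV23}. For a skeleton $\Mem$, a condition is \emph{one-player $\Mem$-determined} in a class if, in every one-player arena of the class (of either player), the owner wins with a strategy based on $\Mem$ from each state from which winning is possible.

\paragraph{Right congruence.}
We write $u\sim v$ if the finite words $u$ and $v$ have the same residual, that is, $u^{-1}W=v^{-1}W$. If $\sim$ has finite index, its classes form a skeleton $\Mem_\sim$. The condition is \emph{prefix-independent} if $\sim$ has one class. It is \emph{$\Bas$-prefix-independent}, for a skeleton $\Bas$, if words that reach the same state of $\Bas$ are equivalent for $\sim$.

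\paragraph{$\omega$-regular languages.}
A language is \emph{$\omega$-regular} if it is recognized by a skeleton with integer priorities on its transitions, a word being accepted when the greatest priority seen infinitely often is even. Equivalently, it is a finite union of sets $UV^\omega$ with $U,V$ regular. Such a language has finitely many residuals and is determined with chromatic memory in all arenas~\cite{Mos84,Zie98}. Two $\omega$-regular languages that contain the same ultimately periodic words $uv^\omega$ are equal~\cite{Buc62}. We call $W$ \emph{periodically regular} if some $\omega$-regular language contains the same ultimately periodic words as $W$.

\section{Concepts and characterization}\label{sec:main}

Let $W$ be $\Bas$-prefix-independent. For each state $b$ of $\Bas$, fix a word $u_b$ that reaches $b$. A \emph{loop on $b$} is a non-empty word leading from $b$ to $b$. Its \emph{value} $\val(v)\in\{1,2\}$ is the index of the player who wins $u_bv^\omega$. Inserting a loop on $b$ after $u_b$ does not change the winner of a word. Values are invariant under taking powers. They are also invariant under \emph{shifts}: if $v$ leads from $b$ to $b'$ and $v'$ leads back, then $vv'$ on $b$ and $v'v$ on $b'$ have the same value.

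The next lemma is standard (see~\cite{CNP93}).

\begin{lemma}\label{lem:criterion}
If, for every state $b$, the set $P_b$ of loops on $b$ of value $1$ is a regular language, then $W$ is periodically regular.
\end{lemma}
\begin{proof}
Take a congruence of finite index on $C^+$ that saturates every $P_b$ and whose equivalent words act in the same way on $\Bas$. Call a pair of classes $(U,V)$ linked if $UV\subseteq U$ and $VV\subseteq V$. For a linked pair, the winner of $uv^\omega$ is the same for all $u\in U$ and $v\in V$. Let $L$ be the union of the sets $UV^\omega$ over the linked pairs for which this winner is $\pl1$.

Every ultimately periodic word can be written $(xy^m)(y^m)^\omega$ with the class of $y^m$ idempotent, so it lies in $UV^\omega$ for some linked pair. If it lies in $UV^\omega$ for a given linked pair, then the same suffix starts at two boundaries of the factorization, so it equals $uv^\omega$ for some $u\in U$ and $v\in V$. Hence $L$ and $W$ agree on it.
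\end{proof}

We use two concepts. The first says that some loop outweighs the others.

\begin{definition}
Condition $W$ has \emph{dominant loops} over $\Bas$ if, for every state $b$ and every non-empty set $\Lambda$ of loops on $b$ closed under concatenation, there is $x\in\Lambda$ such that all loops in $x\Lambda$ have the same value.
\end{definition}

The second excludes a pattern that forces a player to remember one of $n$ indices.

\begin{definition}
Let $n\ge2$. An \emph{$n$-tangle for $\pl\iota$} is a family of loops $a_{ij}$ on one state, for $i\neq j$ in $\{1,\dots,n\}$, such that:
\begin{enumerate}
\item[(T1)] every product $a_{i_0i_1}a_{i_1i_2}\cdots a_{i_{l-1}i_0}$ along a closed walk has value $\iota$;
\item[(T2)] for each $j$, every non-empty product of loops from $\{a_{ij}\mid i\neq j\}$ has value $\bar\iota$;
\item[(T3)] the loops $a_{ij}$ have a common proper suffix of length $3n^2$.
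\end{enumerate}
Condition $W$ has \emph{bounded tangles} over $\Bas$ if, for some $n$, neither player has an $n$-tangle.
\end{definition}

\begin{example}
Non-negative mean payoff over $\{-1,1\}$ does not have dominant loops, since every loop extends to loops of both signs. If $C=\{0,\dots,n\}$ and $W$ asks that two non-zero colors be seen infinitely often, then the loops $a_{ij}=j\,0^{3n^2}$ form an $n$-tangle for $\pl1$.
\end{example}

\paragraph{Main results.}
Our technical statement separates ultimately periodic words from the others.

\begin{theorem}\label{thm:tech}
Let $W\subseteq C^\omega$.
\begin{enumerate}
\item Let $\sim$ have finite index. If $W$ is determined with general memory in arenas of degree two, then it has dominant loops and bounded tangles over $\Mem_\sim$. If it is one-player $\Mem$-determined in arenas of degree two, then it has both properties over $\Mem_\sim\otimes\Mem$.
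\item If $W$ has dominant loops and bounded tangles over some skeleton, then it is periodically regular.
\item A periodically regular $W$ is $\omega$-regular as soon as it is
\begin{enumerate}
\item determined with locally finite memory in countable arenas; or
\item determined with chromatic memory, or one-player $\Mem$-determined for some $\Mem$, in arenas of degree two; or
\item determined with state-observing memory in finitely branching arenas.
\end{enumerate}
\item If $W$ is determined with locally finite memory in countable arenas, then $\sim$ has finite index and $W$ is periodically regular.
\end{enumerate}
\end{theorem}

The four items are proved in Sections~\ref{sec:props}, \ref{sec:periodic}, \ref{sec:all} and~\ref{sec:local}, respectively.

\begin{theorem}[Characterization]\label{thm:char}
For $W\subseteq C^\omega$, the following are equivalent:
\begin{enumerate}
\item $W$ is $\omega$-regular;
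\item $\sim$ has finite index and $W$ is determined with state-observing memory in finitely branching arenas;
\item $\sim$ has finite index and $W$ is determined with chromatic memory in arenas of degree two;
\item $W$ is determined with locally finite memory in countable arenas.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement implies the others, as recalled in Section~\ref{sec:prelim}. The second and the third each imply that $W$ is periodically regular, by items 1 and 2 of Theorem~\ref{thm:tech}. So does the fourth, by item 4. In each case, item 3 gives $\omega$-regularity.
\end{proof}

\begin{theorem}[One-to-two-player lift]\label{thm:lift}
If $\sim$ has finite index and $W$ is one-player $\Mem$-determined in arenas of degree two, then $W$ is $\omega$-regular, and hence determined with chromatic memory in all arenas.
\end{theorem}
\begin{proof}
Apply items 1, 2 and 3(b) of Theorem~\ref{thm:tech}.
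\end{proof}

It is natural to expect that ``state-observing'' can be replaced by ``general'' in Theorem~\ref{thm:char}, or ``finitely branching'' by ``of bounded degree''. Either change makes it false.

\begin{theorem}[Limits of the characterization]\label{thm:limits}
There is a prefix-independent condition $\Wexp\subseteq\{a,b\}^\omega$ that is not $\omega$-regular and has the following properties.
\begin{enumerate}
\item In every finitely branching arena, the states split into two sets, and each player wins from all states of one set with a single strategy. This strategy has a general memory with three states for $\pl1$, and four for $\pl2$.
\item It is determined with state-observing memory of size $4d^2$ in arenas of degree $d$.
\end{enumerate}
\end{theorem}

By items 1 and 2 of Theorem~\ref{thm:tech}, every such example is still periodically regular.

\paragraph{Classes of arenas.}
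The hypothesis on $\sim$ cannot be dropped in the first two rows of Table~\ref{tab}. The condition $\sum_{i\ge0}(2/3)^ic_i\ge0$ over $\{-1,0,1\}$ has infinitely many residuals~\cite[Section~6.1]{BRV23}. Yet it is determined without memory in finitely branching arenas: the optimality equations have a unique bounded solution by the contraction argument of~\cite{Sha53}, and every optimum in them is attained. One can instead trade the hypothesis for a little infinite branching. By the proof of Lemma~\ref{lem:index}, it is enough to also admit countable arenas with two infinitely branching states, neither of which lies on a cycle.

The theorem of~\cite{BRV23} allows infinitely many colors, but ours cannot. The parity condition with priorities in $\IN$ of~\cite{GW06} is prefix-independent, not $\omega$-regular, and determined without memory in finitely branching arenas~\cite{CN06}. For the last statement of Theorem~\ref{thm:char}, see Remark~\ref{rem:infinite}.

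\section{Two properties of finite-memory determinacy in degree two}\label{sec:props}

We prove item 1 of Theorem~\ref{thm:tech}. In the \emph{two-player case}, $\Bas=\Mem_\sim$ and $W$ is determined with general memory in degree two. In the \emph{one-player case}, $\Bas=\Mem_\sim\otimes\Mem$ and $W$ is one-player $\Mem$-determined in degree two.

\paragraph{Gadgets.}
If $|t|\ge n$, there is a tree of degree two with $n$ leaves in which every branch is labeled $t$. We call it a \emph{fork} when directed towards the leaves and a \emph{join} when directed towards the root.

Given non-empty words $z,y_1,y_2,\dots$, the \emph{comb} with \emph{spine} $z$ has states $e_j$ and $f_j$ for $j\ge0$, and paths
\[
e_{j-1}\xrightarrow{z}e_j,\qquad e_j\xrightarrow{y_j}f_j,\qquad f_j\xrightarrow{z}f_{j-1}\qquad(j\ge1).
\]
It has degree two and belongs to one player. From $e_0$, this player either reads $z^\omega$ or crosses to $f_0$ by one of the \emph{moves} $z^jy_jz^j$.

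\begin{lemma}\label{lem:dom}
In both cases, $W$ has dominant loops over $\Bas$.
\end{lemma}
\begin{proof}
Suppose that the property fails for a set $\Lambda$ of loops on $b$. Using a shift, we get:
\begin{equation}\label{eq:free}
\text{for all $x,x'\in\Lambda$ and $\iota\in\{1,2\}$, there is $y\in\Lambda$ with $\val(xyx')=\iota$.}
\end{equation}
Fix $z_1,z_2\in\Lambda$ with $\val(z_\iota)=\iota$.

\emph{Two-player case.} For each $\iota$, we build a comb of $\pl\iota$ with spine $z=z_{\bar\iota}$ and all $y_j$ in $\Lambda$, such that:
\begin{enumerate}
\item[(a)] for every $x\in\Lambda$, some move $\pi$ satisfies $\val(\pi x)=\iota$;
\item[(b)] for every finite $X\subseteq\Lambda$ and every $k$, there is $t\in\Lambda$ such that all words $tx_1t\cdots x_lt$ with $0\le l\le k$ and $x_1,\dots,x_l\in X$ are moves.
\end{enumerate}
These are countably many requirements, and we meet them one at a time. Let $j$ be the first index for which $y_j$ is undefined. For (a), choose $y_j$ by~\eqref{eq:free}. For (b), let $N$ be the number of sequences $x_1,\dots,x_l$ concerned and take $t=z^{2(j+N)}$. Each required word lies in $z^{j'}\Lambda z^{j'}$ for all $j'<j+N$, so the next $N$ indices accommodate them. When a word occurs as several moves, we always use the first.

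Arrange six combs in a ring: three copies of the comb of $\pl2$, followed by three copies of the comb of $\pl1$. Enter the ring at a junction by a path labeled $u_b$. This arena has degree two. By symmetry, assume that $\pl1$ wins with $k$ memory states.

From a reachable configuration at the start of her three combs, $\pl1$ crosses all three, since her spine has value $2$. The word she reads, her \emph{answer}, depends only on the memory state. Let $X$ be the finite set of answers, and let $t$ be given by (b) for the comb of $\pl2$. Let $m_1,\dots,m_l$ be the memory states reachable at the start of the third comb of $\pl2$. Define $x_1,\dots,x_l$ inductively: $x_i$ is the answer of $\pl1$ when $\pl2$ plays $tx_1t\cdots x_{i-1}t$ there from $m_i$. Put $x=tx_1t\cdots x_lt$, and take by (a) a move $\pi$ of $\pl2$ with $\val(\pi x)=2$.

Once at the start of his second comb, $\pl2$ repeats the following. He plays $\pi$. If the memory is now $m_i$, he plays $tx_1t\cdots x_{i-1}t$ in his third comb, and $\pl1$ answers $x_i$. He then plays $tx_{i+1}t\cdots x_lt$ in his first comb. Every round reads $\pi x$, so $\pl2$ wins this play, a contradiction.

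\emph{One-player case.} By~\eqref{eq:free}, choose successively $v_1,v_2,\dots$ such that $v_i\in z_2^i\Lambda z_1^i$ and $\val(v_iv_{i+1})=2$ for odd $i$, while $v_i\in z_1^i\Lambda z_2^i$ and $\val(v_iv_{i+1})=1$ for even $i$. Give $\pl1$ the comb with spine $z_2$ and moves $v_{2j-1}v_{2j}$, identify $f_0$ with $e_0$, and enter it by $u_b$. The state of $\Mem$ is the same at every visit of a state $e_j$. A strategy based on $\Mem$ therefore stays on the spine or repeats one move forever, and loses. So $\pl1$ cannot win at all, and $u_bv_1v_2\cdots\notin W$. The comb of $\pl2$ with spine $z_1$ and moves $v_{2j}v_{2j+1}$, entered by $u_bv_1$, shows in the same way that this word is in $W$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tangle}
In both cases, $W$ has bounded tangles over $\Bas$.
\end{lemma}
\begin{proof}
\emph{Two-player case.} Suppose that there are $n$-tangles for all $n$. A tangle restricts to tangles of all smaller sizes, so we may assume that they are all on the same state $b$ and for the same player, say $\pl1$.

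Given an $n$-tangle, write $a_{ij}=a'_{ij}t_1t_2t_3$ with $|t_1|=|t_2|=|t_3|=n^2$, and build the following finite gadget of degree two. From a state $h$, player $\pl1$ picks $i$ along a fork labeled $t_2$. Then $\pl2$ picks $j\neq i$ along a fork labeled $t_3$. A path labeled $a'_{ij}$ leads to a leaf of its own in a join labeled $t_1$ with root $h$. The gadget is entered at one further leaf, by a path labeled $a'_{12}$. A play in it reads $a_{12}a_{i_1j_1}a_{i_2j_2}\cdots$, where $(i_r,j_r)$ are the choices of round $r$.

Let $z$ be a loop on $b$ of value $1$, which exists by (T1). The arena is a path of $\pl2$ labeled $u_bz^\omega$, from which he may enter the gadget of size $n$ after $u_bz^n$, for each $n\ge2$. Consider the strategy of $\pl1$ that always picks the last index $j$ read. Against a finite-memory strategy of $\pl2$, it produces $u_bz^\omega$ or a play that eventually repeats a closed walk. Both are won by $\pl1$. By determinacy, $\pl1$ thus has a winning strategy with some number $k$ of memory states. In the gadget of size $k+1$, there is an index $j$ that she never picks. If $\pl2$ enters it and always picks $j$, the play is ultimately periodic and he wins by (T2), a contradiction.

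\emph{One-player case.} Suppose that $\pl\iota$ has a $2$-tangle. Give $\pl\iota$ a state, reached by $u_b$, with two cycles labeled $a_{12}$ and $a_{21}$. Merging their last edges gives degree two. Alternating the cycles wins, by (T1). A strategy based on $\Mem$ repeats one of them and loses, by (T2). This is a contradiction.
\end{proof}

\section{From properties of a winning condition to periodic regularity}\label{sec:periodic}

We prove item 2 of Theorem~\ref{thm:tech}. Assume that $W$ has dominant loops over $\Bas$, and fix $n$ such that there is no $n$-tangle. We repeatedly discard the paths that decide the value of a cycle, and show that what remains always fits in automata of bounded size.

\paragraph{Components.}
A \emph{component} is a countable, strongly connected, deterministic $C$-labeled graph $H$ with at least one edge, together with a label-preserving morphism to $\Bas$. A \emph{cycle} is a non-empty closed path, and its value is the value of its image in $\Bas$. A non-empty path of $H$ is \emph{dominant} if all cycles of $H$ that have it as a factor have the same value.

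Dominant paths exist: apply the assumption to the set of labels of the cycles on one state of $H$. Any two dominant paths lie on a common cycle, so they all impose the same value, denoted $\val(H)$. Let $N_H$ be the set of non-empty paths that are not dominant. It is closed under taking non-empty factors. By shifting a cycle, we also get:
\begin{equation}\label{eq:extend}
\parbox{0.8\textwidth}{every $x\in N_H$ is a prefix of a cycle $xv$ of value different from $\val(H)$, and all powers of $xv$ are in $N_H$.}
\end{equation}

\paragraph{Synchronizing paths.}
For $x\in N_H$, let $F(x)$ be the set of paths $y$ such that $xy\in N_H$. It includes the empty path at the last state of $x$, so it determines that state. We have $F(ux)\subseteq F(x)$ whenever $ux\in N_H$. Call $s\in N_H$ \emph{synchronizing} if $F(us)=F(s)$ whenever $us\in N_H$. It follows from the definition that a path of $N_H$ with a synchronizing factor is itself synchronizing.

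\begin{lemma}\label{lem:sync}
Every path of $N_H$ is a suffix of a synchronizing path.
\end{lemma}
\begin{proof}
Otherwise there are $x_1,x_2,\ldots\in N_H$, each a proper suffix of the next, with $F(x_{j+1})\subsetneq F(x_j)$. After dropping an initial segment, we may assume $|x_1|\ge3n^2$. Pick $y_j\in F(x_j)\setminus F(x_{j+1})$, necessarily non-empty. By~\eqref{eq:extend} and a shift, there is a cycle $\gamma_j=y_jv_jx_j$ of value different from $\val(H)$. These cycles are all on the same state. For $j>j'$, the product $\gamma_j\gamma_{j'}$ contains the dominant path $x_jy_{j'}$.

Let $a_{ij}$ be the label of $\gamma_j$. Every closed walk has a step that decreases the index, which gives (T1) for the player of index $\val(H)$. Properties (T2) and (T3) are immediate. So we have an $n$-tangle, a contradiction.
\end{proof}

\paragraph{Children of a component.}
Define a deterministic graph $\widehat H$. Its states are the sets $F(s)$ with $s$ synchronizing. For each edge $e$ of $H$ that belongs to $F(s)$, it has an edge with the label of $e$ from $F(s)$ to $F(se)=\{y\mid ey\in F(s)\}$. Mapping $F(s)$ to the last state of $s$ defines a \emph{projection} to $H$. The paths from a state $F$ project exactly to the elements of $F$, so all non-empty paths project into $N_H$. We call a path of $\widehat H$ synchronizing if its projection is. The connected components of $\widehat H$ are the \emph{children} of $H$.

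\begin{lemma}\label{lem:child}
\leavevmode
\begin{enumerate}
\item A synchronizing path of $\widehat H$ with projection $x$ ends in $F(x)$.
\item Every child is a component and contains a synchronizing path.
\item Every path of $N_H$ is the projection of a path of some child.
\item Every child $H'$ satisfies $\val(H')\neq\val(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. If the path starts in $F(s)$, it ends in $F(sx)=F(x)$.

2. Let $s$ be synchronizing and $y\in F(s)$. By~\eqref{eq:extend}, $syvs\in N_H$ for some $v$. The lift of $yvs$ from $F(s)$ is synchronizing and ends in $F(syvs)=F(s)$. Thus every path extends to a synchronizing cycle.

3. Given $x\in N_H$, take a synchronizing path $s=ux$ by Lemma~\ref{lem:sync}, and $v$ with $svs\in N_H$. Then $x$ lifts from the state $F(svu)$.

4. Take a path $\pi$ of $H'$ that begins with a synchronizing path and later contains a dominant path of $H'$. Let $x$ be its projection, and take $xv$ as in~\eqref{eq:extend}. The lift of $vx$ from $F(x)$ is a cycle of $H'$, of value different from $\val(H)$. By item 1, its final part coincides with the part of $\pi$ after the synchronizing prefix. So it contains a dominant path of $H'$ and has value $\val(H')$.
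\end{proof}

\paragraph{Bounding the components.}
A \emph{branch} is a sequence $H_0,H_1,\dots$ in which $H_0$ is a strongly connected component of $\Bas$ with at least one edge, and each $H_{j+1}$ is a child of $H_j$.

\begin{lemma}\label{lem:size}
There is $B\in\IN$ such that every component on a branch has at most $B$ states.
\end{lemma}
\begin{proof}
By Ramsey's theorem, take $R$ such that every $2$-coloring of the pairs of an $R$-element set has a monochromatic subset of size $n$. Let $B=|\Bas|\cdot|C|^{3n^2}\cdot R$, and suppose that $H_d$ has more than $B$ states. Then $R$ of its states lie over the same state of $\Bas$ and are ends of paths with the same label $t$ of length $3n^2$.

Write $p^j$ for the image in $H_j$ of such a state $p$. For $p\neq q$, let $\delta(p,q)<d$ be the greatest $j$ with $p^j=q^j$. Keep $n$ states for which $\val(H_{\delta(p,q)})$ has a constant value $\iota$. The states of each $H_{j+1}$ are sets of paths, and we order them linearly by an order $<$ that extends strict inclusion.

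For $p\neq q$ and $j=\delta(p,q)$, let $a_{pq}$ be the label of a cycle of $H_{j+1}$ on $q^{j+1}$ such that:
\begin{itemize}
\item if $p^{j+1}<q^{j+1}$, the cycle begins with the lift of some path $y_{pq}\in q^{j+1}\setminus p^{j+1}$;
\item it contains a synchronizing path and a dominant path of $H_{j+1}$;
\item its label has $t$ as a proper suffix.
\end{itemize}
Such a cycle exists by strong connectivity. By projection, $a_{pq}$ labels a cycle on $q^i$ for every $i\le\delta(p,q)+1$. We show that these loops form an $n$-tangle for $\pl\iota$, which is a contradiction. Property (T3) is clear.

For (T2), take a product of loops $a_{pq}$ with $q$ fixed, and let $j$ be the least $\delta(p,q)$ among its factors. The product labels a cycle of $H_{j+1}$ on $q^{j+1}$ that contains a dominant path. Its value is $\val(H_{j+1})$, which is $\bar\iota$ by Lemma~\ref{lem:child}.

For (T1), take a closed walk and let $j$ be the least value of $\delta$ on its steps. Call a step \emph{main} if it has $\delta=j$. All states of the walk have the same image in $H_j$, and the product labels a cycle of $H_j$ on that image. Main steps change the image in $H_{j+1}$, and the other steps preserve it. So there are at least two main steps, and one of them, from $p$ to $q$, has $p^{j+1}<q^{j+1}$.

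Shift the walk so that it starts with the main step preceding this one. The steps before the one from $p$ to $q$ then label a synchronizing cycle of $H_{j+1}$ on $p^{j+1}$. Its projection $x$ satisfies $F(x)=p^{j+1}$, by Lemma~\ref{lem:child}. Since $y_{pq}\notin F(x)$, the path $xy_{pq}$ is dominant in $H_j$. It is a prefix of our cycle of $H_j$, which therefore has value $\val(H_j)=\iota$.
\end{proof}

\begin{lemma}\label{lem:depth}
Every branch is finite.
\end{lemma}
\begin{proof}
As $C$ is finite, an infinite branch would contain isomorphic labeled graphs $H_j$ and $H_{j'}$ with $j<j'$. The projection from $H_{j'}$ to $H_j$ then gives an endomorphism of $H_j$. Some power of it is idempotent and so fixes a state. By determinism and strong connectivity, this power is the identity. Hence every non-empty path of $H_j$ is the projection of a path of $H_{j+1}$, and lies in $N_{H_j}$. This contradicts the existence of dominant paths.
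\end{proof}

\begin{proof}[Proof of item 2 of Theorem~\ref{thm:tech}]
Call two words equivalent if they induce the same partial map on every deterministic $C$-labeled graph with at most $B$ states. This is a congruence of finite index, and $B\ge|\Bas|$. By Lemma~\ref{lem:criterion}, it suffices to show that equivalent loops $v,v'$ on a state $b$ have the same value.

Call a state of a component on a branch \emph{periodic} if it lies over $b$ and some power of $v$, equivalently of $v'$, labels a cycle on it. The state $b$ itself is periodic. By Lemma~\ref{lem:depth}, some component $H$ on a branch has a periodic state while none of its children does. Let $\gamma$ be a cycle on that state labeled by a power of $v$. If $\gamma^B$ were in $N_H$, it would lift to a child. The lift would repeat a state between two copies of $\gamma$, and that state would be periodic. So $\gamma^B$ is dominant, and $\val(v)=\val(H)$. The same argument gives $\val(v')=\val(H)$.
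\end{proof}

\section{From periodic regularity to \texorpdfstring{$\omega$}{omega}-regularity}\label{sec:all}

We prove item 3 of Theorem~\ref{thm:tech}. Let $\Dpa$ be a parity automaton whose language $L$ agrees with $W$ on ultimately periodic words, and suppose that $W\neq L$. Up to exchanging the players, there is a word $w\in W\setminus L$. We contradict each of the hypotheses (a), (b) and (c).

Let $p$ be the greatest priority seen infinitely often on $w$, which is odd. Write $w=d_0d_1\cdots$ with $d_i\in C^2$, and let $q_i$ be the state of $\Dpa$ before $d_i$. We call the indices $i$ \emph{positions}. Fix a position $i_0$ from which no priority exceeds $p$. Fix also a pair $(q,d)$ that equals $(q_i,d_i)$ for infinitely many $i$, and such that reading $d$ from $q$ visits priority $p$. A position $i\ge i_0$ is \emph{marked} if $(q_i,d_i)=(q,d)$.

A word is \emph{heavy} if it labels a cycle of $\Dpa$ on $q$ with greatest priority $p$. Products of heavy words are heavy. Moreover,
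\begin{equation}\label{eq:heavy}
\text{if $u$ reaches $q$ and $v$ is heavy, then $uv^\omega\notin W$,}
\end{equation}
because this word is ultimately periodic and rejected by $\Dpa$.

\begin{lemma}\label{lem:flower}
Let $u$ reach $q$, and let $X$ be a set of heavy words such that $uX^\omega$ meets $W$. Consider the one-player arena in which $u$ leads to a state that carries one cycle for each word of $X$. Then $\pl1$ wins, but not with locally finite memory.
\end{lemma}
\begin{proof}
With locally finite memory, a configuration repeats at that state. The play is then of the form~\eqref{eq:heavy}.
\end{proof}

Cutting $w$ at the marked positions gives such a set $X$, which is countable. This contradicts~(a).

\begin{lemma}\label{lem:chrom}
Hypothesis (b) fails.
\end{lemma}
\begin{proof}
Let $\Mem$ be a skeleton and $n\in\IN$. Consider the run of $\Dpa\otimes\Mem$ on $w$, and call a transition recurrent if it is taken infinitely often. Choose a cycle $\tau_1\cdots\tau_l$ of recurrent transitions that visits priority $p$, and extend it periodically to $\tau_1\tau_2\cdots$. Factor the run as $\rho_0\tau_1\rho_1\tau_2\rho_2\cdots$, where $|\rho_0|>n$ and, for $i\ge1$, the path $\rho_i$ uses only recurrent transitions and visits priority $p$. Each such $\rho_i$ is a cycle, since $\tau_{i+1}$ starts where $\tau_i$ ends.

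Build a one-player arena of $\pl1$ of degree two. The colors of $\rho_0\tau_1$ lead to a state $s_1$. Each $s_i$ carries a cycle with the colors of $\rho_i$, and an edge to $s_{i+1}$ with the color of $\tau_{i+1}$. Player $\pl1$ wins by producing $w$. A strategy based on $\Mem$ makes the same choice at every visit of $s_i$, so it repeats some $\rho_i$ forever or skips all of them. The resulting word is ultimately periodic and rejected by $\Dpa$, so it is not in $W$. Thus $W$ is not one-player $\Mem$-determined in degree two.

Now enumerate all skeletons as $\Mem_1,\Mem_2,\dots$. Let $\pl2$ walk along $w$, and after $n$ letters let him branch off into the remainder of the arena built for $\Mem_n$ and $n$. This arena has degree two. Player $\pl1$ wins it, but not with a chromatic memory.
\end{proof}

Hypothesis (c) needs more work. The flower for $w$ may be infinitely branching, and $w$ may contain no long stretch that could serve as a losing spine. We use the memory bound of $\pl1$ to create such stretches.

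\begin{lemma}\label{lem:state}
Under (c), there is a finite set $X$ of heavy words such that $W$ contains a word $u\,\pi_1y_1\pi_2y_2\cdots$, where $u$ reaches $q$, $\pi_n\in X^n$, and each $y_n$ is heavy.
\end{lemma}
\begin{proof}
\emph{The arena.} Split the positions $i\ge i_0$ into consecutive finite intervals, called \emph{zones}, so that the $n$-th zone has at least $n$ marked positions. Every position $i$ is a state of $\pl2$, with a path labeled $d_i$ to $i+1$. For all $i<i'$ in the same zone with $(q_i,d_i)=(q_{i'},d_{i'})$, add a state $\{i,i'\}$ of $\pl1$. It has edges from $i$ and from $i'$ colored by the first letter of $d_i$, and edges to $i+1$ and to $i'+1$ colored by the second.

This arena is finitely branching. From $0$, player $\pl1$ wins by always moving to the successor of the position the play came from, which produces $w$. So she has a winning strategy with a state-observing memory $M$.

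From now on, configurations are pairs of a position and a memory state. A \emph{step} consists of two edges, consistent with this strategy, from one configuration to another. It is \emph{straight} if it increases the position by one. Whenever the play is at position $i$, the automaton $\Dpa$ is in state $q_i$. A non-empty sequence of steps between marked positions therefore reads a heavy word. By~\eqref{eq:heavy},
\begin{equation}\label{eq:acyclic}
\text{no reachable configuration at a marked position lies on a cycle of steps.}
\end{equation}
The \emph{type} of $(i,m)$ is $(q_i,d_i,m)$. Let $\theta$ be the number of possible types, and let $X$ be the set of heavy words of length at most $2(\theta+1)$. It suffices to prove the following claim and to apply it for $h=1,2,\dots$ in turn.

\emph{Claim.} For every $h$, from every reachable configuration, some sequence of steps leads to a marked position in a later zone, then reads a word of $X^h$ and ends at a marked position.

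\emph{A well-connected set of configurations.} Let $N=h(1+3\theta2^\theta)$. For positions $i<i'$, reachability from $i$ to $i'$ by straight steps defines a binary relation on $M$, in which every element has a successor. These relations compose along consecutive intervals. By Ramsey's theorem, a sufficiently late zone has marked positions $s_{-2}<s_{-1}<\dots<s_N$ between any two of which this relation is the same, say $e$. Then $ee=e$.

Walk straight to a configuration $(s_{-2},m)$. Write $me$ for the set of $e$-successors of $m$, and choose $m_0\in me$ such that $Y=m_0e$ is minimal for inclusion. Every $m'\in Y$ lies in $me$ and satisfies $m'e\subseteq Y$, so $m'e=Y$. Let $\mathcal K$ be the set of configurations at positions up to $s_N$ that are reached from $\{s_0\}\times Y$ by straight steps. All of them can be reached from $(s_{-2},m)$. For $0\le t\le N$, the elements of $\mathcal K$ at $s_t$ are those of $\{s_t\}\times Y$, and for $t<N$ each of them reaches all of $\{s_{t+1}\}\times Y$. We call the interval $(s_t,s_{t+1}]$ \emph{block $t$}.

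\emph{Forward jumps.} Let $\gamma,\gamma'\in\mathcal K$ have the same type and lie at positions $i$ and $i'$, in blocks $t$ and $t'\ge t+3$, with $i'<s_{t'+1}$. We show that one step leads from $\gamma$ to an element of $\mathcal K$ at position $i'+1$.

Since the memory is state-observing, it is the same on arrival in $\{i,i'\}$ from $\gamma$ and from $\gamma'$. The two steps through this state thus end in the same configuration $\gamma''$. One of them is straight, so $\gamma''\in\mathcal K$. Suppose that $\gamma''$ is at position $i+1$. It then reaches an element of $\mathcal K$ at $s_{t+2}$, hence all those at $s_{t+3}$, hence $\gamma'$. The step from $\gamma'$ to $\gamma''$ closes a cycle, contradicting~\eqref{eq:acyclic}. So $\gamma''$ is at position $i'+1$.

\emph{Counting.} Let $\Gamma_0=\{s_0,\dots,s_N\}\times Y$. Let $\Gamma_{g+1}$ be the set of elements of $\Gamma_0$ reached from $\Gamma_g$ in at least one and at most $\theta+1$ steps. Let $T_g$ be the set of indices $t$ such that $\Gamma_g$ has an element at $s_t$. The claim follows if $T_h\neq\emptyset$. As $|T_0|=N+1$, it is enough to show that
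\[
|T_{g+1}|\ge|T_g|-1-3\theta2^\theta .
\]
For $t\in T_g$ with $t<N$, let $V_c(t)$ be the set of elements of $\mathcal K$ in block $t$ reached from $\Gamma_g$ in at least one and at most $c$ steps. Let $A_c(t)$ be the set of their types. These sets grow with $c$, and $A_1(t)\neq\emptyset$. So $A_c(t)=A_{c+1}(t)$ for some $c\le\theta$. Call $(c,A_c(t))$, for the least such $c$, the \emph{profile} of $t$. There are at most $\theta2^\theta$ profiles.

Suppose that $t$ and $t'\ge t+3$ have the same profile $(c,A)$. Take $\gamma'\in V_{c+1}(t')$ with the greatest position $i'$. Its type is in $A$, so some $\gamma\in V_c(t)$ has the same type. If $i'<s_{t'+1}$, a forward jump from $\gamma$ gives an element of $V_{c+1}(t')$ at position $i'+1$, which is impossible. So $i'=s_{t'+1}$, and $t'+1\in T_{g+1}$. This applies to every $t'\in T_g$ except $N$ and the first three indices of each profile, which proves the inequality.
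\end{proof}

\begin{proof}[End of the proof of item 3 of Theorem~\ref{thm:tech}]
Assume (c), and take the word given by Lemma~\ref{lem:state}. Consider the one-player arena of $\pl1$ in which $u$ leads to $e_0$ and, for $n\ge1$, there are paths $e_{n-1}\xrightarrow{x}e_n$ for all $x\in X$ and a path $e_n\xrightarrow{y_n}e_0$. It is finitely branching and $\pl1$ wins it, so she wins with finite memory.

If her play visits $e_0$ infinitely often, then a configuration repeats there, contradicting~\eqref{eq:heavy}. Otherwise the play reads a word of $u'X^\omega\cap W$ for some $u'$ reaching $q$. As $X$ is finite, the arena of Lemma~\ref{lem:flower} is then finite, and this contradicts (c).
\end{proof}

\section{Locally finite memory in countable arenas}\label{sec:local}

We prove item 4 of Theorem~\ref{thm:tech}, so we assume that $W$ is determined with locally finite memory in countable arenas. The memory may now be unbounded, so Lemma~\ref{lem:tangle} is not available, but infinite choices are.

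We use the following fact. If a Boolean matrix has infinitely many distinct rows, then it has a \emph{staircase}: rows $v_1,v_2,\dots$ and columns $y_1,y_2,\dots$ such that all entries $(v_i,y_i)$ have one value, and all entries $(v_j,y_i)$ with $j>i$ have the other. To build it, split the current infinite set of distinct rows by a column $y_i$, keep an infinite side, and take $v_i$ from the other side. Then pass to a subsequence on which the diagonal is constant. The $v_i$ are pairwise distinct, and so are the $y_i$.

\begin{lemma}\label{lem:index}
The congruence $\sim$ has finite index.
\end{lemma}
\begin{proof}
Otherwise there are $v_i\in C^+$, $y_i\in C^\omega$ and a player $\pl\iota$ who wins every $v_iy_i$ but no $v_jy_i$ with $j>i$. Let the opponent choose a path labeled $v_j$. All these paths end in one state, where $\pl\iota$ chooses an infinite path labeled $y_i$. Player $\pl\iota$ wins by taking $i=j$. A locally finite memory uses finitely many indices $i$, and so loses when $j$ is large.
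\end{proof}

Take $\Bas=\Mem_\sim$. By Lemma~\ref{lem:criterion}, the next lemma completes the proof.

\begin{lemma}
Every language $P_b$ is regular.
\end{lemma}
\begin{proof}
Suppose not. By the Myhill--Nerode theorem, there is a state $b'$ such that the words $v$ leading from $b$ to $b'$ give infinitely many quotients $v^{-1}P_b$. A staircase gives words $v_i$ from $b$ to $b'$ and $y_i$ from $b'$ to $b$ with $\val(v_iy_i)\neq\val(v_jy_i)$ for $j>i$.

Passing to a subsequence, we may assume that all these words have length at least two, that the $v_i$ have the same first letter, and that the $y_i$ have the same first letter. Apply Ramsey's theorem for $l=1,2,\dots$ to get nested infinite homogeneous sets, and take a diagonal subsequence. We may then also assume that, for each $l$, the loops
\[
v_{i_1}y_{i_2}\cdots v_{i_{2l-1}}y_{i_{2l}}\qquad(l\le i_1<\dots<i_{2l})
\]
all have the same value $\kappa_l$.

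Fix $\iota$, and consider the following countable arena. The word $u_b$ leads to a state $h$ of $\pl{\bar\iota}$, who chooses an integer $N\ge1$ by an edge colored with the first letter of the $v_i$. Player $\pl\iota$ then chooses $i\ge N$, and the rest of $v_i$ leads to a second state $h'$ of $\pl{\bar\iota}$. The same construction with the words $y_i$ leads from $h'$ back to $h$.

A strategy of $\pl{\bar\iota}$ with locally finite memory only uses integers up to some $i$. Both $u_b(v_iy_i)^\omega$ and $u_b(v_{i+1}y_i)^\omega$ are then consistent with it, so it is not winning. Hence $\pl\iota$ wins with locally finite memory.

From each reachable configuration at $h$ or $h'$, infinitely many indices are chosen as $N$ varies, and infinitely many of them lead to the same next configuration at $h'$ or $h$. Following such successors, we find a reachable cycle of $2l_\iota$ configurations, each arc of which can be taken with arbitrarily large indices. Let $l$ be a multiple of $l_\iota$. The opponent can go around this cycle $l/l_\iota$ times with increasing indices that are at least $l$, and repeat these choices forever. Thus $\kappa_l=\iota$. For $l=l_1l_2$ this holds for both values of $\iota$, a contradiction.
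\end{proof}

\section{A non-regular condition with bounded general memory}\label{sec:counter}

We prove Theorem~\ref{thm:limits}. Write a word over $\{a,b\}$ as $a^{n_0}ba^{n_1}ba^{n_2}\cdots$, and call $a^{n_i}$ its $i$-th \emph{block}. If the word has only $k$ letters $b$, put $n_i=\infty$ for $i\ge k$. Define
\[
\Wexp=\Bigl\{w\Bigm|\liminf_{i\to\infty}\,n_i/8^i>0\Bigr\}.
\]
This condition is prefix-independent. It has the same ultimately periodic words as ``finitely many $b$'', but is strictly larger, so it is not $\omega$-regular. We use the following closed conditions, for $j\ge0$ and $h\ge1$:
\[
G_j=\{w\mid n_i\ge8^{j+i}\text{ for all }i\ge1\},\qquad
K_h=\{w\in G_{\lceil\log_8h\rceil}\mid n_0\ge h\}.
\]
Both families are decreasing, and
\begin{equation}\label{eq:res}
a^{-1}G_j=G_j,\quad b^{-1}G_j=K_{8^{j+1}},\quad a^{-1}K_{h+1}\subseteq K_h,\quad K_h\subseteq G_{j+1}\text{ if }h>8^j.
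\end{equation}

\begin{lemma}\label{lem:eve}
If $\pl1$ wins $G_0$ from a state of a finitely branching arena, then she wins $\Wexp$ from that state with three memory states.
\end{lemma}
\begin{proof}
Let $\phi(s)\in\IN\cup\{\infty\}$ be the supremum of the $h$ such that $\pl1$ wins $K_h$ from $s$. Let $\zeta(s)=\lceil\log_2\phi(s)\rceil$ be the \emph{zone} of $s$, with $\zeta(s)=-1$ if she wins no $K_h$. Branching is finite and the families are nested. So each state of $\pl1$ has a \emph{progress edge} that begins a winning strategy for every $G_j$ that she wins there, and a \emph{waiting edge} that does the same for every $K_h$.

The memory states are $\go$ (initial), $\wait_0$ and $\wait_1$. In $\go$, she takes progress edges, and the memory becomes $\wait_0$ on color $b$. In the other two states, she takes waiting edges. An edge that raises the zone sets the memory to $\wait_0$. An edge that lowers the zone turns $\wait_0$ into $\wait_1$, and $\wait_1$ into $\go$. Other edges leave the memory unchanged.

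Suppose that after $j$ letters $b$ the memory is $\go$ and she wins $G_j$ from the current state, as is the case for $j=0$. By~\eqref{eq:res}, this persists until the next $b$, after which $\zeta\ge3j+3$. While she waits with $\phi\ge2$, every edge has color $a$ and lowers $\phi$ by at most one. The zone therefore drops by at most one at a time, and $\phi=2^\zeta$ right after a drop. It follows that $\zeta\ge3j+3$ holds in $\wait_0$ and $\zeta\ge3j+2$ holds in $\wait_1$; in particular, $\phi\ge2$ throughout.

If she waits forever, the word ends in $a^\omega$ and is winning. Otherwise she returns to $\go$ in a zone $\zeta\ge3j+1$. There $\phi>8^j$, so she wins $G_{j+1}$. Between the last two drops, $\phi$ went from $2^{\zeta+1}$ to $2^\zeta$, which takes at least $2^\zeta$ edges. Thus $n_{j+1}\ge8^j$, and induction on $j$ shows that the play is in $\Wexp$.
\end{proof}

\begin{lemma}\label{lem:adam}
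If $\pl1$ wins $G_0$ from no state of a finitely branching arena, then $\pl2$ wins the game $\Wexp$ from every state with four memory states.
\end{lemma}
\begin{proof}
Fix an initial state and keep only the countably many states reachable from it. For a finite path $\nu$, let $j(\nu)$ be its number of letters $b$, and $n(\nu)$ its number of letters after the last $b$. Its \emph{status} is \emph{live} if $j(\nu)\ge1$ and $n(\nu)<8^{j(\nu)}$, and \emph{dead} otherwise. A play violates $G_0$ exactly when a live prefix is followed by $b$. Extending a dead path by $a$ gives a dead path, and extending it by $b$ gives a live one.

Closed games are determined~\cite{GS53}, so from each state $s$, player $\pl2$ has a strategy that forces a violation. By K\H{o}nig's lemma, the set $T_s$ of paths from $s$ that are consistent with this strategy and contain no violation is finite. Choose finite sets $B_0\subseteq B_1\subseteq\cdots$ that cover all states, such that $B_{r+1}$ contains every state occurring in $\mathcal T_r=\bigcup_{s\in B_r}T_s$. Let $\lambda(s)$ be the least $r$ with $s\in B_r$.

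Order the live paths of $\mathcal T_r$ by increasing $j$ and then decreasing $n$. Order the dead paths by increasing $j$ and then decreasing length. Break ties arbitrarily. Given a state and a status, the \emph{guide} is the least path of $\mathcal T_r$ with that last state and that status.

\emph{The strategy.} Player $\pl2$ proceeds by \emph{attempts}. An attempt that begins in $s$ has parameter $r=\lambda(s)$ and starts with status dead. He plays as prescribed after the current guide $\nu$. Let $e$ be the next edge.
\begin{itemize}
\item If $\nu$ is live and $e$ has color $b$, the attempt \emph{succeeds}.
\item Otherwise, if the target of $e$ has $\lambda<r$, the attempt is \emph{abandoned}.
\item Otherwise the attempt continues with the status of $\nu e$. As $\nu e\in\mathcal T_r$, the next guide exists.
\end{itemize}
In the first two cases, a new attempt begins at the target of $e$. During an attempt, the current state has $\lambda\in\{r,r+1\}$. So it suffices to remember the status and the parity of $r$.

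\emph{Correctness.} Within a block of an attempt, the status changes at most once, and the guide strictly decreases while the status is unchanged. An attempt that lasts forever therefore has blocks of length at most $|\mathcal T_r|$, and $\pl2$ wins.

Suppose that all attempts end. Abandoning an attempt lowers the parameter, so infinitely many succeed. By induction, $j(\nu)$ is at most the number of letters $b$ read in the current attempt. The last block of a successful attempt thus begins with the $j$-th letter $b$ of that attempt, for some $j\ge1$, and its guides are live and satisfy $j(\nu)\le j$. Their pairs $(j(\nu),n(\nu))$ are distinct, because the order on these pairs is strictly decreased by each letter $a$. So this block is shorter than $8+\dots+8^j<8^{j+1}$.

If $k$ letters $b$ were read before the attempt, this block has index $k+j$, and $n_{k+j}/8^{k+j}<8^{1-k}$. Each success reads a letter $b$, so $k$ tends to infinity and the play is not in $\Wexp$.
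\end{proof}

The two lemmas are combined by a standard argument (see, e.g., \cite{Zie98,Kop08}), which we include for general memory.

\begin{lemma}\label{lem:glue}
Let $W$ be prefix-independent, over any set of colors, and consider a class of arenas closed under subarenas. Suppose that in each arena of the class, $\pl1$ wins from some state with $k_1$ memory states, or $\pl2$ wins from every state with $k_2$ memory states. Then the states of each arena split into two sets such that $\pl\iota$ wins from the whole $\iota$-th set with a single strategy that has $k_\iota$ memory states.
\end{lemma}
\begin{proof}
Let $R$ be the set of states $s$ from which $\pl1$ has a winning strategy $\sigma_s$ with $k_1$ memory states, and well-order $R$. By prefix-independence, each $\sigma_s$ stays in $R$. For $v\in R$, let $o(v)$ be the least $s$ such that $\sigma_s$ can visit $v$ from $s$, and let $m(v)$ be a memory state with which it does so. In $v$, play as $\sigma_{o(v)}$. When an edge to a state $v'$ lowers $o$, reset the memory to $m(v')$. Since updates read edges, we can rename the memory states at each $v$ so that $m(v)$ is initial. Along a play, $o$ never increases and so stabilizes. This single strategy thus wins from all of $R$.

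Outside $R$, no state of $\pl1$ has an edge into $R$, and every state of $\pl2$ has an edge that avoids $R$; otherwise the strategy would extend to that state. So the complement of $R$, if non-empty, is a subarena. In it, $\pl1$ wins from no state with $k_1$ memory states, since she could otherwise switch to the strategy above whenever the play enters $R$. Hence $\pl2$ wins from each of its states with $k_2$ memory states, also in the whole arena. His strategies are merged in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Lemmas~\ref{lem:eve}, \ref{lem:adam} and~\ref{lem:glue} give the first property. In an arena of degree $d$, each state shares a successor with fewer than $d^2$ other states. We can thus assign $d^2$ labels greedily, so that distinct predecessors of a state get distinct labels. A state-observing memory that also stores the label of the current state recovers the next edge from its color and its target. It can therefore simulate a general memory, which gives the second property.
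\end{proof}

\begin{remark}\label{rem:infinite}
Over $C=\IN$, general memory does not imply $\omega$-regularity even when all arenas are allowed. The example is an infinite version of Muller conditions studied in~\cite{Cas22}. Let $W$ be the set of eventually constant words. It is not $\omega$-regular, since a finite parity automaton treats some two colors $c\neq c'$ alike, and so cannot separate $c^\omega$ from $(cc')^\omega$.

If $\pl1$ can force some word $c^\omega$ from some state, she needs no memory there. Otherwise $\pl2$ has, for each $c$, a memoryless strategy that forces a color other than $c$ from every state. He follows it in those of his states whose edges all have color $c$. In each of his other states he fixes two edges of different colors, and uses one bit to take one whose color differs from the last color seen. This wins from every state, so Lemma~\ref{lem:glue} applies with $k_1=1$ and $k_2=2$.
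\end{remark}

\section{Conclusion}

For finitely many colors and residuals, finite-memory determinacy characterizes $\omega$-regularity in finitely branching arenas, even when the memory observes states. Table~\ref{tab} settles every combination of the three classes of arenas and four kinds of memory that we considered. A non-regular condition determined with general memory in degree two can differ from a suitable $\omega$-regular language only on words that are not ultimately periodic.

We do not have an exact description of these conditions. Nor do we know whether locally finite memory in finitely branching arenas, together with finitely many residuals, implies periodic regularity. Dominant loops still exist in that setting, since the proof of Lemma~\ref{lem:dom} only counts memory states at the junctions of the ring, but our bound on tangles needs a uniform bound on the memory.

\begin{thebibliography}{99}

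\bibitem{BL26} R.~Berthon and S.~Le Roux. Positional determinacy with colored vertices: a 1-to-2-player lift. In \emph{CONCUR}, 2026. arXiv:2607.07415.

\bibitem{BRV23} P.~Bouyer, M.~Randour and P.~Vandenhove. Characterizing omega-regularity through finite-memory determinacy of games on infinite graphs. \emph{TheoretiCS} 2, 2023. arXiv:2110.01276.

\bibitem{Buc62} J.~R.~B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, 1962.

\bibitem{CNP93} H.~Calbrix, M.~Nivat and A.~Podelski. Ultimately periodic words of rational $\omega$-languages. In \emph{MFPS}, 1993.

\bibitem{Cas22} A.~Casares. On the minimisation of transition-based Rabin automata and the chromatic memory requirements of Muller conditions. In \emph{CSL}, 2022.

\bibitem{CLW26} A.~Casares, C.~L\"oding and I.~Walukiewicz. Layered automata: a canonical model for automata over infinite words. arXiv:2601.15940, 2026.

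\bibitem{CO25a} A.~Casares and P.~Ohlmann. Characterising memory in infinite games. \emph{Logical Methods in Computer Science} 21(1), 2025.

\bibitem{CO25b} A.~Casares and P.~Ohlmann. The memory of $\omega$-regular and $\mathrm{BC}(\Sigma^0_2)$ objectives. arXiv:2502.05840, 2025.

\bibitem{CF13} K.~Chatterjee and N.~Fijalkow. Infinite-state games with finitary conditions. In \emph{CSL}, 2013.

\bibitem{CN06} T.~Colcombet and D.~Niwi\'nski. On the positional determinacy of edge-labeled games. \emph{Theoretical Computer Science} 352, 2006.

\bibitem{DJW97} S.~Dziembowski, M.~Jurdzi\'nski and I.~Walukiewicz. How much memory is needed to win infinite games? In \emph{LICS}, 1997.

\bibitem{ES22} R.~Ehlers and S.~Schewe. Natural colors of infinite words. arXiv:2207.11000, 2022.

\bibitem{GS53} D.~Gale and F.~M.~Stewart. Infinite games with perfect information. In \emph{Contributions to the Theory of Games II}, 1953.

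\bibitem{Gra08} E.~Gr\"adel. Banach--Mazur games on graphs. In \emph{FSTTCS}, 2008.

\bibitem{GW06} E.~Gr\"adel and I.~Walukiewicz. Positional determinacy of games with infinitely many priorities. \emph{Logical Methods in Computer Science} 2(4), 2006.

\bibitem{Kop08} E.~Kopczy\'nski. \emph{Half-positional determinacy of infinite games}. PhD thesis, University of Warsaw, 2008.

\bibitem{Koz22} A.~Kozachinskiy. Infinite separation between general and chromatic memory. arXiv:2208.02691, 2022.

\bibitem{KPV09} O.~Kupferman, N.~Piterman and M.~Y.~Vardi. From liveness to promptness. \emph{Formal Methods in System Design} 34, 2009.

\bibitem{Mos84} A.~W.~Mostowski. Regular expressions for infinite trees and a standard form of automata. In \emph{Computation Theory}, LNCS 208, 1984.

\bibitem{Ohl23} P.~Ohlmann. Characterizing positionality in games of infinite duration over infinite graphs. \emph{TheoretiCS} 2, 2023.

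\bibitem{Sha53} L.~S.~Shapley. Stochastic games. \emph{Proceedings of the National Academy of Sciences} 39, 1953.

\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science} 200, 1998.

\end{thebibliography}
\end{document}
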